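\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\k{\Bbbk}
\newcommand{\toba}{\mathfrak B}
\newcommand{\dm}{\mathbb D_m}
\newcommand{\DD}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\R}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\uD}{\underline\Delta}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\newtheorem{exa}[lema]{Example}
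\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title{Pointed Hopf algebras over dihedral groups of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\k$ be an algebraically closed field of characteristic $0$. For every $m\geq3$ we classify, up to isomorphism, the finite-dimensional pointed Hopf algebras over $\k$ whose group of group-likes is dihedral of order $2m$. This removes the hypothesis $m=4t\geq12$ from a theorem of Fantino and Garc\'ia. Non-quadratic algebras occur exactly for $m=4,6,8$. Among them is a family of dimension $2^{27}$ with $24$ parameters.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\k$ be an algebraically closed field of characteristic $0$ and let $G=\dm$ be the dihedral group of order $2m$, $m\ge3$. Fantino and Garc\'ia \cite{FG} classified the finite-dimensional pointed Hopf algebras with group of group-likes $G$ when $m=4t\geq12$. All of them are quadratic deformations of bosonized exterior algebras. Here the classification is obtained for every $m$, together with the isomorphism classes.

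The lifting method of Andruskiewitsch and Schneider has three steps:
\begin{enumerate}
\item find the Yetter-Drinfeld modules $V$ over $G$ with $\dim\toba(V)<\infty$;
\item show that the Hopf algebras in question are generated in degree one;
\item find the \emph{liftings} of each $V$, that is, the $A$ with $\gr A\simeq\toba(V)\#\k G$.
\end{enumerate}
Besides $m=4t\geq12$, all three steps were known for $m=3$ \cite{AHS}, and for odd $m\ge5$, where only the group algebra occurs (Carnovale and Maret \cite{CM}, using \cite{HMV,AHV}). This leaves $m=4$, $m=8$ and $m\equiv2\bmod 4$. Step (1) is known in these cases too \cite{BC,CM}. Thus our first theorem is not new; we derive it briefly because its explicit form is needed. The modules are defined in Subsection \ref{sub:irred}, and $U$ denotes a finite-dimensional multiplicity space.

\begin{mainthm}\label{thm:A}
The algebra $\toba(V)$ is finite-dimensional if and only if, up to an automorphism of $G$, one of the following holds:
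\begin{enumerate}
\item[(a)] $\dim V<\infty$ and every element of $\supp V$ acts on $V$ by $-1$;
\item[(b)] $m=4$ and $V=U\ot R_-$;
\item[(c)] $m=4$ and $V=(U\ot X)\oplus Y$, with $X,Y$ adjacent and $1\le\dim U\le3$;
\item[(d)] $m=3$ and $V=N$, or $m=6$ and $V=N_\varepsilon\oplus W\oplus(U\ot E_\varepsilon)$ with $\varepsilon=\pm1$ and $W\in\{0,C,F\}$;
\item[(e)] $m=8$ and $V=O_\varepsilon$ with $\varepsilon=\pm1$.
\end{enumerate}
\end{mainthm}

The main results concern the algebras $A(V,\lambda,\mu)$ of Definition \ref{def:A}. The \emph{lifting data} $(\lambda,\mu)$ range over the vector spaces in Table \ref{tab}.

\begin{mainthm}\label{thm:B}
Let $m\geq3$. Every finite-dimensional pointed Hopf algebra with group of group-likes $\dm$ is isomorphic to some $A(V,\lambda,\mu)$, with $V$ as in Theorem \ref{thm:A}. Conversely, for every lifting datum, $A(V,\lambda,\mu)$ is a lifting of $V$, of dimension $2m\dim\toba(V)$.
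\end{mainthm}

\begin{mainthm}\label{thm:C}
The Hopf algebra $A(V,\lambda,\mu)$ determines the pair $(G,V)$ up to isomorphism. For fixed $V$, two lifting data give isomorphic Hopf algebras if and only if they lie in the same orbit of the linear action of $\Aut(G,V)$ described in Subsection \ref{sub:iso}.
\end{mainthm}

All defining relations are written out, with one exception. For $m=6$ and $W\neq0$, the last relation has length six and carries no new parameter. It is specified as the vanishing of a primitive element, and we do not expand its lower terms.

Some of the individual modules have been studied before. Case (a) behaves as in \cite{FG}. Angiono and Guti\'errez \cite{AGu} found the presentations and liftings of $N_\varepsilon\oplus C$ and $N_\varepsilon\oplus F$, partly by computer. We give a proof by hand which allows the summand $U\ot E_\varepsilon$ and its linking parameters. When the supports of $X$ and $Y$ do not commute, case (c) belongs to the families for which Angiono, Lentner and Sanmarco \cite{ALS} describe liftings recursively. We obtain closed formulas in all of (c), and we need a presentation in type $D_4$ larger than the one recalled there, see Remark \ref{obs:D4}. The passage to a doubled Dynkin diagram, possibly after a twist, comes from \cite{Le,ALS}. The construction of liftings from invariant characters follows ideas of \cite{Ma2,AAGMV}.

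Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:nichols} proves Theorem \ref{thm:A} and finds defining relations for the Nichols algebras. Section \ref{sec:lift} defines the algebras $A(V,\lambda,\mu)$, constructs them from representations, and proves Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Our general reference is \cite{HS2}. We write $[s,t]=st-ts$ and $\{s,t\}=st+ts$. Let $V=\bigoplus_aV_a$ be a Yetter-Drinfeld module over a finite group $G$, with braiding $c(v\ot v')=a\cdot v'\ot v$ for $v\in V_a$. Put
\[
T=T(V),\qquad \toba(V)=T/J,\qquad M=J/(VJ+JV),\qquad \T=T\#\k G.
\]
We also write $J=J(V)$. The word \emph{degree} and subscripts refer to the $G$-grading, so $t_a$ is the component of degree $a$ of $t$. The word \emph{length} and superscripts refer to the usual grading of $T$. For instance, $J^2=\ker(1+c)$.

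The coproduct and antipode of $\T$ are $\Delta$ and $\Ss$, and the braided ones of $T$ are $\uD$ and $\underline\Ss$. For $v\in V_a$ we have $\Delta v=v\ot1+a\ot v$, that is, $v$ is $(a,1)$-primitive, and $\ad v(t)=vt-(a\cdot t)v$.

A homogeneous basis $v_j\in V_{a_j}$ defines skew derivations of $T$ by
\[
D_j(v_i)=\delta_{ij},\qquad D_j(st)=sD_j(t)+D_j(s)(a_j\cdot t).
\]
Their iterates give the components of the coaction $T\to T\ot\toba(V)$. An element of positive length lies in $J$ if and only if all the $D_j$ map it into $J$.

If $c^2=1$ on $V'\ot V''$, then $\toba(V'\oplus V'')$ is the braided tensor product of $\toba(V')$ and $\toba(V'')$ \cite[Thm. 2.2]{Gr}. A Nichols algebra of Cartan type $ADE$, with vertices labelled $q$, has Hilbert series $\prod_\beta(1+\mathsf t^\beta)$ if $q=-1$, and $\prod_\beta(1-\mathsf t^\beta)^{-1}$ if $q$ is not a root of unity. Here $\beta$ runs over the positive roots.

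\subsection{Yetter-Drinfeld modules over $\k G$}
Let $\sigma$ be a $2$-cocycle on $G$. The \emph{twist} $V^\sigma$ is $V$ with the action of $b$ on $V_a$ multiplied by $\sigma(b,a)\sigma(bab^{-1},b)^{-1}$. Twisting is a braided autoequivalence \cite{MO}. It identifies $T(V^\sigma)$ with $T(V)^\sigma$, where the product of $T_a$ and $T_b$ is multiplied by $\sigma(a,b)$, and it identifies the ideals $J$.

\begin{lema}\label{lem:tools}
Assume that $\dim\toba(V)<\infty$.
\begin{enumerate}
\item[(i)] \cite[Lemma 2.2]{AZ} If $a$ is conjugate to $a^{-1}$, then $a$ acts on $V_a$ by $-1$.
\item[(ii)] \cite[Thm. 8.6]{HS1} If $a,b\in\supp V$ are not conjugate in $\langle a,b\rangle$, then $(ab)^2=(ba)^2$.
\item[(iii)] \cite{H} If $V$ is of diagonal type, its Dynkin diagram is not a $4$-cycle.
\item[(iv)] \cite[Cor. 4.7]{CM} If $G=\dm$ with $m\geq5$ odd, then $V=0$.
\item[(v)] \cite{AHS} Let $V=\bigoplus X_j$ with $X_j$ simple. For $i\ne j$ let $-a_{ij}$ be the largest $k$ with $(\ad X_i)^kX_j\neq0$ in $\toba(V)$. The $i$-th reflection replaces $X_i$ by $X_i^*$ and $X_j$ by the simple module $(\ad X_i)^{-a_{ij}}X_j$. It is involutive and preserves $\dim\toba(V)$ and the $i$-th row of the Cartan matrix $(a_{ij})$. If all iterated reflections have the same Cartan matrix, that matrix is of finite type.
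\item[(vi)] \cite[Thm. 2.1]{HV} Let $V=X\oplus Y$ with $X,Y$ simple and $c^2\neq1$ on $X\ot Y$. Assume that $G$ is non-abelian and generated by $\supp V$. Then the supports do not both have size $3$. If they are $\{a,\kappa a\}$ and $\{b,\kappa b\}$, then $\kappa b^2$ and $\kappa a^2$ act on $X$ and $Y$, respectively, by inverse scalars. If they have sizes $2$ and $4$, then $[G,G]$ acts non-trivially on $X$. If $\dim X=3$ and $\dim Y=1$, then $c^2$ has order $6$ on $X\ot Y$.\qed
\end{enumerate}
\end{lema}

Part (iv) is stated in \cite{CM} over $\mathbb C$, which suffices because all modules are defined over $\overline{\mathbb Q}$. We apply the lemma freely to submodules and to subgroups containing their support.

\section{Nichols algebras over $\dm$}\label{sec:nichols}

Let $G=\langle g,h\mid g^2=h^m=1,\ ghg=h^{-1}\rangle$. If $m=2n$ is even, put $z=h^n$. Every element of $G$ is conjugate to its inverse. By Lemma \ref{lem:tools}(i), we need only consider modules such that
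\begin{equation}\label{eq:minus}
a\text{ acts on }V_a\text{ by }-1\quad\text{for all }a\in G.
\end{equation}

\subsection{Irreducible Yetter-Drinfeld modules}\label{sub:irred}
For even $m$, the \emph{sign} of a simple module is the scalar by which $z$ acts. A simple module supported on reflections and satisfying \eqref{eq:minus} is determined by its support and its sign. An automorphism of $G$ interchanges the two classes of reflections.

\subsubsection*{The case $m=4$}
Six simple modules satisfy \eqref{eq:minus}, all of dimension $2$. They are $P$, of degree $z$ and sign $-$; $Q$, with support $\{h^{\pm1}\}$ and sign $+$; and $R_\varepsilon$, $S_\varepsilon$, of sign $\varepsilon$, supported on the classes of $g$ and $hg$. Two distinct ones are \emph{adjacent} unless they form one of the pairs $\{P,Q\}$, $\{R_+,S_-\}$, $\{R_-,S_+\}$.

\subsubsection*{The cases $m=3,6$}
Put $\theta=h^2$ and $s_i=\theta^{-i}g$, $i\in\Z/3$. For $m=6$ we use the following modules.
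\[
\begin{array}{c|c|c|c|c|c}
&\text{spanned by}&\text{degree}&\theta&s_j&z\\ \hline
N_\varepsilon&x_i&s_i&x_{i+1}&-x_{2j-i}&\varepsilon\\
C&p_i,\ \ \sum_ip_i=0&z&p_{i+1}&\varepsilon p_{2j-i}&-1\\
F&w_\pm&z\theta^{\pm1}&w_\pm&\varepsilon w_\mp&-1\\
E_\varepsilon&e&z&e&\varepsilon e&-1
\end{array}
\]
The isomorphism classes of $C$ and $F$ do not depend on $\varepsilon$. The simple modules supported on rotations that satisfy \eqref{eq:minus} are $C$, $F$ and $E_\pm$. The table for $\varepsilon=1$ is the twist of the table for $\varepsilon=-1$ by the bicharacter of $G/\langle\theta\rangle=\langle g\rangle\times\langle z\rangle$ which is $-1$ on $(z,g)$ and $1$ on the other pairs of generators.

For $m=3$, define $N$ by the first row, without $z$, and put $W=U=0$. Set $\bx_k=\sum_ix_ix_{i+k}$. The algebras $\toba(N)$ and $\toba(N_\varepsilon)$ have dimension $12$ and defining relations $x_i^2$ and $\bx_{\pm1}$ \cite{MS}.

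\subsubsection*{The case $m=8$}
The module $O_\varepsilon$ is spanned by vectors $x_i$ of degree $h^{2i}g$, $i\in\Z$, with $x_{i+4}=\varepsilon x_i$, $h\cdot x_i=x_{i+1}$ and $g\cdot x_i=-x_{-i}$. Over $H=\langle g,h^2\rangle\simeq\DD_4$ it is $R_\varepsilon\oplus S_\varepsilon$.

\subsection{Arbitrary Yetter-Drinfeld modules}\label{sub:arb}
The first lemma extends an argument of \cite{FG} to all $m$.

\begin{lema}\label{lem:rot}
If $\supp V\subset\langle h\rangle$ and $\dim\toba(V)<\infty$, then $V$ is as in \emph{(a)}.
\end{lema}

\begin{proof}
If $m$ is odd, then $V=0$ by \eqref{eq:minus}. Let $m=2n$ and let $\omega$ be a primitive $m$-th root of $1$. Call $(i,k)\in(\Z/m)^2$ a weight if $\omega^k$ is an eigenvalue of $h$ on $V_{h^i}$. The negative of a weight is a weight, and $\omega^{ik}=-1$. Given weights $(i,k)$ and $(p,q)$, we must show that $\omega^{iq}=-1$.

This is clear if $(p,q)=\pm(i,k)$. If one of the weights is its own negative, it is $(n,n)$ with $n$ odd. The other then has odd entries, and the claim follows. Otherwise $\omega^{iq+pk}=1$, since the four weights $\pm(i,k),\pm(p,q)$ cannot form a $4$-cycle. The rational numbers $iq/n$ and $pk/n$ then have integral sum and odd integral product. Hence they are odd integers.
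\end{proof}

\subsubsection*{Adjacent modules}
Let $m=4$ and $V=(U\ot X)\oplus Y$ with $X,Y$ adjacent. Up to an automorphism of $G$, they belong to one of the triples
\begin{equation}\label{eq:triples}
\{Q,R_+,S_+\},\qquad\{P,R_+,R_-\},\qquad\{Q,R_-,S_-\}.
\end{equation}
The first occurs exactly when the signs of $(X,Y)$ are $(+,+)$.

Without changing the braiding, regard the first triple over $\Gamma=G/\langle z\rangle$ and the second over $\Gamma=\langle g,z\rangle$. Order the three involutions of $\Gamma$ cyclically. A one-dimensional module of degree $a$ satisfying \eqref{eq:minus} is of one of two kinds, according as the successor or the predecessor of $a$ acts trivially. Between distinct modules of the same kind $c^2=-1$, and between modules of different kinds $c^2=1$. Each member of the triple is the sum of one module of each kind, and the six summands are distinct.

Sorting by kind gives $V=V'\oplus V''$ and $\toba(V)=\toba(V')\ot\toba(V'')$. Both $V'$ and $V''$ are of Cartan type, and their diagram is a star with $\dim U$ leaves and all labels $-1$. For $\dim U=1,2,3$ the star is $A_2,A_3,D_4$, so $\dim\toba(V)=2^6,2^{12},2^{24}$.

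The ideal $J$ is generated by $J^2$ and the \emph{pure relations} $J^{\rm p}=J(V')\oplus J(V'')$. These form a coideal of $T$, and also a Yetter-Drinfeld submodule over $G$. For the second triple, the latter holds because $h$ interchanges $V'$ and $V''$. For the first, choose $s:G\to\{\pm1\}$ with $s(1)=1$ and $s(za)=-s(a)$, and let $\iota$ act on $T_a$ by $s(a)$. On $X$, the map $\iota$ anticommutes with $\supp Y$, and vice versa, so it interchanges $V'$ and $V''$. Moreover $\iota(tt')=\pm\iota(t)\iota(t')$ for $\Gamma$-homogeneous $t,t'$. Thus $\iota$ interchanges $J(V')$ and $J(V'')$, taking generators to generators, and $J^{\rm p}$ is $G$-graded. For the first triple we name the two kinds so that $\supp X$ acts on $V'$ by $-1$.

The third triple is the twist of the first by the cocycle of the central extension $\DD_8\to\DD_4$, because the lifts of $z$ do not commute with those of the reflections. We define its pure relations by twisting.

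\subsection{Proof of Theorem \ref{thm:A}}
The listed algebras are finite-dimensional. Those in (a) are exterior algebras, and those in (b) are tensor products of two exterior algebras. Cases (c) and (e) were just treated. In (d), $c^2=1$ between $E_\varepsilon$ and the other summands. For $W=C,F$, the pair $(N_\varepsilon,W)$ appears in \cite[Examples 1.11 and 1.9]{HV}. Its Nichols algebra has dimension $2304$ and root system $B_2$, with $\dim(\ad W)N_\varepsilon=3$ and $\dim(\ad N_\varepsilon)^2W=2$.

Conversely, let $\dim\toba(V)<\infty$. By Lemma \ref{lem:rot} we may assume that $g\in\supp V$. The class of $g$ generates $\langle g,h^2\rangle$. Lemma \ref{lem:tools}(iv) excludes $m\neq3,6$ with $4\nmid m$. Part (ii), applied to $g$ and $h^2g$, excludes $m=4t\geq12$.

Let $m=4$. By Lemmas \ref{lem:rot} and \ref{lem:tools}(vi), non-isomorphic simple summands are adjacent. Hence $a_{ij}=0$ for isomorphic summands, and $a_{ij}=-1$ otherwise. The same holds for every reflection of $V$. The $i$-th reflection preserves the $i$-th row, and since it is involutive it also preserves which of the other summands are isomorphic. So the Cartan matrix is constant, and therefore of finite type. Its graph is complete multipartite, hence it has no edges or is a star with at most three leaves. This gives (a), (b) or (c).

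For $m=6,8$, Lemma \ref{lem:tools}(ii) shows that $hg\notin\supp V$.

Let $m=3,6$. By Lemma \ref{lem:tools}(vi), only one simple summand is supported on reflections, and $N_\varepsilon$ does not occur together with $E_{-\varepsilon}$. Suppose that $V$ contains simple summands of dimensions $3,2,2$. By Lemma \ref{lem:rot} and the first paragraph, their Cartan matrix has $a_{12}=a_{13}=-2$, $a_{21}=a_{31}=-1$ and $a_{23}=0$. Their reflections again have dimensions $3,2,2$, so the matrix is constant. It is singular, which contradicts Lemma \ref{lem:tools}(v). This gives (d).

Let $m=8$ and $V\supset O_\varepsilon$. A further summand supported in $H$ is excluded by the case $m=4$. On a summand supported on $\{h^{\pm1}\}$ or $\{h^{\pm3}\}$, the element $h$ acts by $-1$, so $[G,G]$ acts trivially. This is excluded by Lemma \ref{lem:tools}(vi). Thus $V=O_\varepsilon$.\qed

\subsection{Defining relations}\label{sub:rel}
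In cases (a) and (b), and in (d) with $W=0$, the ideal $J$ is generated by $J^2$.

\subsubsection*{Stars}
Let $V_0=U\oplus\k y$, with $\dim U\le3$ and braiding
\[
c(u\ot v)=-v\ot u,\qquad c(y\ot u)=u\ot y,\qquad c(y\ot y)=-y\ot y
\]
for $u\in U$, $v\in V_0$. Let $(x_i)$ be a basis of $U$. Then $\delta_i=\ad x_i$ is an odd derivation for the parity of the length. Put $y_i=\delta_iy$. Let $y_{ij}$ and $y_{123}$ be the averages of $\delta_i\delta_jy$ and $\delta_1\delta_2\delta_3y$ over the permutations of the indices, taken with signs. Put
\[
w=\tfrac13\big(\{y_{23},y_1\}+\{y_{31},y_2\}+\{y_{12},y_3\}\big).
\]
Let $\R\subset T(V_0)$ be spanned by
\begin{equation}\label{eq:R}
u^2,\qquad y^2,\qquad (uy)^2+(yu)^2,\qquad\{y_{ij},y_{kl}\},\qquad y_{123}^2,\qquad w^2,
\end{equation}
where $u\in U$, and the last two are omitted if $\dim U<3$. The six families have different bidegrees in $U$ and $y$, all even. They span the $\GL(U)$-modules $S^2U$, $\k$, $S^2U$, $S^2(\bigwedge^2U)$, $(\bigwedge^3U)^{\ot2}$ and $(\bigwedge^3U)^{\ot2}$, each of which is simple or zero.

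\begin{lema}\label{lem:star}
Let $\mathcal I_d$ be the ideal of $T(V_0)$ generated by $[\R^{<d},V_0]$.
\begin{enumerate}
\item[(i)] The skew derivations map $\mathcal I_d$ and $\R^d$ into $\mathcal I_d$.
\item[(ii)] $\R$ generates $J(V_0)$.
\end{enumerate}
\end{lema}

\begin{proof}
We may assume that $\dim U=3$; the other cases follow by setting some $x_i$ equal to $0$.

(i) We use induction on $d$, the case $d=2$ being clear. The claim for $\mathcal I_d$ follows from the claim for $\R^{<d}$, since the bidegrees are even. So we may compute modulo $\mathcal I_d$, where $\R^{<d}$ is central.

For $d>2$ the $\delta_i$ anticommute, so $y_{ij}=\delta_i\delta_jy$ and $y_{123}=\delta_1\delta_2\delta_3y$. Also $(x_1y)^2+(yx_1)^2=y_1^2-2x_1^2y^2$. By $\GL(U)$-symmetry, it suffices to treat $y_1^2$, $y_{23}^2$, $y_{123}^2$ and $w^2$. They are killed by the derivations attached to the $x_i$. For the derivation $D$ attached to $y$,
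\[
Dy_1=2x_1,\qquad Dy_{23}=2[x_2,x_3],\qquad Dy_{123}=2\{x_1,[x_2,x_3]\}.
\]
For $S=1,23,123$, the element $y_S$ supercommutes with $x_i$ whenever $i\in S$. Hence $D(y_S^2)=[y_S,Dy_S]=0$.

Finally let $d=10$. The identity $\delta_3\{y_1,y_2\}=0$ and its cyclic shifts give
\[
w=\{y_{23},y_1\}=\{y_{31},y_2\}=\{y_{12},y_3\}.
\]
Since $y_i^2$ and $y_{ij}^2$ are central, $w$ commutes with all $y_i$ and $y_{ij}$. Applying $\delta_1$ to the first and third expressions for $w$, and to $y_{23}^2$, we get
\[
\{x_1,w\}=\{y_{123},y_1\}=[y_{12},y_{31}],\qquad[y_{123},y_{23}]=0.
\]
Moreover,
\[
Dw=2[y_{23},x_1]+2[y_1,[x_2,x_3]]=4(y_{23}x_1+y_{31}x_2+y_{12}x_3)-6y_{123}.
\]
Let $\Pi$ be the sum of the three cyclic shifts of $y_{23}[y_{12},y_{31}]$. The anticommutator of $w$ with $y_{23}x_1+y_{31}x_2+y_{12}x_3$ is $\Pi$. On the span of the $y_{ij}$, whose elements have central squares, $\{a,[b,c]\}$ is alternating. Hence $\{w,y_{123}\}=\{y_{23},[y_{12},y_{31}]\}=\frac23\Pi$. Therefore $D(w^2)=\{w,Dw\}=4\Pi-4\Pi=0$.

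(ii) By (i) and induction, $\R\subset J(V_0)$. We now compute in $T(V_0)/(\R)$. There $\{y_{ji},y_i\}=\delta_j(y_i^2)=0$. So the six elements $y_1,y_2,y_3,y_{23},y_{31},y_{12}$ have square zero, and their anticommutators are $0$ or $w$. As $w$ commutes with them and $w^2=0$, they generate a subalgebra $L$ of dimension at most $2^7$.

The relations $\delta_i(y^2)=\delta_i\delta_j(y^2)=0$ give $yL\subset Ly+L$. The relations $\delta_1(y_{23}^2)=\delta_2\delta_3(y_1^2)=0$ and their cyclic shifts give the same for $y_{123}$. The relation $\delta_1\delta_2\delta_3(y^2)=0$ gives $[y_{123},y]\in L$. So $L$, $y$ and $y_{123}$ generate a subalgebra of dimension at most $2^9$. It is stable under the $\delta_i$, whence $\dim T(V_0)/(\R)\leq2^{12}=\dim\toba(V_0)$.
\end{proof}

For the first triple in \eqref{eq:triples} we have $V'=V_0$, so $\R$ generates $J(V')$ and $\iota\R$ generates $J(V'')$. For the second, each of $V',V''$ is $V_0$ or its twist by a bicharacter. In both cases $\Gamma$ acts and coacts trivially on the generators. Hence the ideal $(J^{\rm p})$ is generated by homogeneous pure relations of degree $1$ or $z$, fixed by $z$. Degree $z$ does not occur for the second triple. For the third, $g$ acts by $-1$ on the generators of degree $z$, because of the twist.

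\subsubsection*{Case (d) with $W\ne0$}
For $W=C$ put
\[
\ell_i=\ad p_i(x_i),\qquad q_i=p_{i+1}-p_{i-1},\qquad y_i=\tfrac12\ad q_i(x_i).
\]
For $W=F$ put $\delta_\pm=\ad w_\pm$ and
\[
\ell_i=\delta_+x_{i+1}+\delta_-x_{i-1},\qquad y_i=\tfrac12(\delta_+x_{i+1}-\delta_-x_{i-1}).
\]
The space $J^2$ is spanned by $x_i^2$, $\bx_{\pm1}$, $\ell_i$, the elements $\ad e(x_i)$ for $e\in U\ot E_\varepsilon$, and the squares of the elements of $W\oplus(U\ot E_\varepsilon)$.

Put $\by_k=\sum_iy_iy_{i+k}$. Let $\Q$ be the span of the $y_i^2$ if $W=C$, and of the $\by_k$ if $W=F$. We have $c(y_j\ot y_i)=-y_{2j-i}\ot y_j$. The middle term of $\uD y_i$ is $q_i\ot x_i$ for $W=C$, and $w_+\ot x_{i+1}-w_-\ot x_{i-1}$ for $W=F$. So the components of $\uD$ in $T^2\ot T^2$ are, respectively,
\begin{equation}\label{eq:22}
\begin{aligned}
\uD^{2,2}(y_i^2)&=-\varepsilon\,q_i^2\ot x_i^2,\\
\uD^{2,2}(\by_k)&=\varepsilon\big(\{w_+,w_-\}\ot\bx_k-w_+^2\ot\bx_{k+1}-w_-^2\ot\bx_{k-1}\big).
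\end{aligned}
\end{equation}
These lie in $T^2\ot J^2$. Thus all second derivatives vanish on $\Q$, and $\Q\subset J$. Presentations of $\toba(N_\varepsilon\oplus W)$ were first given in \cite{AGu}; we need the following form.

\begin{lema}\label{lem:six}
The ideal $J$ is generated by $J^2$, $\Q$ and an element $\varsigma\in T^6_1$ which is central and $G$-invariant modulo $(J^2,\Q)$.
\end{lema}

\begin{proof}
By twisting we may take $\varepsilon=-1$. Then $U\ot E_\varepsilon$ anticommutes with $V$, so we may also take $U=0$. We compute in $T/(J^2,\Q)$. There $(\ad v)^2=0$ for $v\in W$, and it follows that $\ad W$ kills the $y_i$.

Let $W=C$. The odd derivations $\delta_j=\ad p_j$ satisfy $\delta_ix_i=0$ and $\delta_{i\pm1}x_i=\pm y_i$. Applying them to $x_i^2$ and $\bx_{\pm1}$ shows that $[y_i,x_i]=0$, and that
\[
u_\pm=y_ix_{i\pm1}-x_{i\mp1}y_i
\]
does not depend on $i$. Applying them once more gives $\by_{\pm1}=0$. From $x_i^2=y_i^2=0$ we obtain
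\[
u_\pm x_j=-x_{j\pm1}u_\pm,\qquad u_\pm y_j=-y_ju_\mp,\qquad u_\pm^2=[y_i,x_i]u_\mp=0.
\]
Put $\varsigma=\{u_+,u_-\}$. It commutes with the $x_j$, and it is invariant since $s_j\cdot u_\pm=u_\mp$. The elements $\delta_ju_\pm$ are quadratic in the $y_i$, so they commute with $u_+$ and $u_-$. Hence $\delta_j\varsigma=0$ and $\varsigma$ is central. In $\toba(V)$, the derivation $D_j$ attached to $x_j$ satisfies $D_ju_\pm=y_{j\mp1}$, so
\[
D_j\varsigma=u_+y_{j+1}+y_{j-1}u_++u_-y_{j-1}+y_{j+1}u_-=0.
\]

Let $W=F$. Now $\delta_\pm(st)=\delta_\pm(s)t+(z\theta^{\pm1}\cdot s)\delta_\pm(t)$ and $\delta_\pm x_i=\pm y_{i\mp1}$. Put $u_i=[y_i,x_i]$, and let $\{i,j,k\}=\Z/3$. The relations $\delta_\pm(x_i^2)=0$, $\delta_-\bx_1=0$ and $\delta_-\delta_+(x_i^2)=0$ give
\[
y_jx_i=x_ky_j,\qquad u_0+u_1+u_2=0,\qquad y_j^2=y_k^2.
\]
Since $\by_0=0$, all $y_i^2$ vanish. So $u_i$ anticommutes with $x_i$ and $y_i$. Using $\bx_{\pm1}=\by_{\pm1}=0$,
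\[
\{x_j,u_i\}=x_kx_jy_i-y_ix_jx_k=0,\qquad y_ju_i+u_ky_j=x_ky_iy_k-y_iy_kx_i=0.
\]
Hence $u_ju_i=u_iu_k$ and $\{u_i,u_j\}=-u_i^2$. Thus $\varsigma=u_i^2$ does not depend on $i$, is invariant, and commutes with the $x_j$. Next, $\delta_+u_i=y_{i+1}y_{i-1}-y_{i-1}y_i$, so $\delta_+\varsigma=(\delta_+u_i)u_i-u_{i+1}\delta_+u_i=0$. Conjugating by $g$, we see that $\varsigma$ is central. In $\toba(V)$ we have $D_ju_j=2y_j$ and $D_j\varsigma=2\{u_j,y_j\}=0$.

In both cases the derivations attached to $W$ kill $x_i$ and $y_i$, so $\varsigma\in J$. Modulo $\varsigma$, the commutation rules show that the algebra is the product of four subalgebras, generated by the $x$'s, the $y$'s, the $u$'s and $W$. Its dimension is therefore at most $12\cdot12\cdot4\cdot4=2304$.
\end{proof}

\begin{cor}\label{cor:plus}
For every $V$ in Theorem \ref{thm:A} and every $a\in G$, the element $a$ acts trivially on $M_a$.
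\end{cor}

\begin{proof}
By \eqref{eq:minus}, $a$ acts on $T^2_a$ as $c^2$, which is the identity on $J^2$. The longer generators described above are fixed by their degrees.
\end{proof}

\section{Liftings of Nichols algebras over dihedral groups}\label{sec:lift}

Generation in degree one now follows by the standard argument of \cite{AS}.

\begin{prop}\label{prop:gen}
A finite-dimensional pointed Hopf algebra with group of group-likes $G$ is a lifting of its infinitesimal braiding $V$.
\end{prop}

\begin{proof}
The graded dual $S$ of its diagram is a finite-dimensional pre-Nichols algebra of $V^*$. By \cite[Lemma 5.5]{AS}, it suffices to show that $S=\toba(V^*)$. If not, the shortest elements in the kernel of $S\to\toba(V^*)$ are primitive, and they form a quotient of the module $M$ of $V^*$. By Corollary \ref{cor:plus}, there is a primitive $r\neq0$ with $c(r\ot r)=r\ot r$. Its powers are linearly independent, a contradiction.
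\end{proof}

\subsection{Lifting ideals and quadratic relations}
Fix $V$ as in Theorem \ref{thm:A}. A \emph{lifting ideal} is a Hopf ideal $I\subset\T$ whose leading terms, with respect to length, span $J\#\k G$. Any subset of $I$ whose leading terms generate $J\#\k G$ generates $I$.

The quotient $A=\T/I$ is a lifting, and its $(a,1)$-primitive elements form $V_a\oplus\k(1-a)$. By \eqref{eq:minus}, $V_a$ consists of those that anticommute with $a$, and
\begin{equation}\label{eq:key}
\text{an $(a,1)$-primitive element of $A$ commuting with $a$ lies in }\k(1-a).
\end{equation}
Conversely, every lifting is a quotient by a lifting ideal: embed $V_a$ as the space of $(a,1)$-primitive elements that anticommute with $a$.

Let $\Lambda(V)$ be the space of $G$-invariant linear forms on $J^2$ that vanish on $J^2_1$. By \eqref{eq:key} and Corollary \ref{cor:plus}, each lifting ideal determines a unique $\lambda\in\Lambda(V)$ such that the following relations hold in $A$:
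\begin{equation}\label{eq:quad}
r=\lambda(r)(1-a),\qquad r\in J^2_a,\ a\in G.
\end{equation}

\begin{lema}\label{lem:prim}
Let $I$ be a lifting ideal and let $I_0$ be the ideal generated by $I\cap\T^{<d}$. Then $I_0$ is a Hopf ideal. If $t\in I$ has leading term $r\in J^d_a$ and $a\cdot r=r$, then in $\T/I_0$ the element $t$ is $(a,1)$-primitive and commutes with $a$.
\end{lema}

\begin{proof}
The first claim holds because $\T^{<d}$ is a subcoalgebra stable under $\Ss$. The elements $\Delta t-t\ot1-a\ot t$ and $ata^{-1}-t$ lie in $\T^{<d}\ot\T^{<d}$ and $\T^{<d}$. They vanish modulo $I$, hence modulo $I_0$.
\end{proof}

\subsection{The algebras $A(V,\lambda,\mu)$}
A \emph{lifting datum} consists of $\lambda\in\Lambda(V)$ and $\mu$ as in Table \ref{tab}.

\begin{table}[ht]
\begin{tabular}{|l|l|l|l|}
\hline
Case&&$\lambda\in$&$\mu\in$\\ \hline
(a)&&see below&$0$\\
(b)&&$0$&$0$\\ \hline
(c)&signs $(+,+)$&$S^2U^*\oplus\k\oplus U^*$&$(\R^{>2})^*$\\
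&signs $(+,-)$&$S^2U^*$&$0$\\
&signs $(-,+)$&$\k$&$0$\\
&signs $(-,-)$&$U^*$&$0$\\ \hline
(d)&$m=3$, or $\varepsilon=1$ and $W=0,C$&$\k$&$0$\\
&$\varepsilon=1$, $W=F$&$\k^2\oplus U^*$&$\k$\\
&$\varepsilon=-1$, $W=0$&$\k\oplus U^*$&$0$\\
&$\varepsilon=-1$, $W=C$&$\k^2\oplus U^*$&$0$\\
&$\varepsilon=-1$, $W=F$&$\k^3\oplus U^*\oplus U^*$&$\k$\\ \hline
(e)&$\varepsilon=1$&$\k^2$&$(\R^4)^*\simeq\k$\\
&$\varepsilon=-1$&$\k$&$0$\\ \hline
\end{tabular}
\medskip
\caption{Lifting data. In (c), the signs are those of $(X,Y)$.}\label{tab}
\end{table}

The column of $\lambda$ is computed as follows. In (a), $\lambda$ is an invariant symmetric bilinear form on $V$ vanishing on every $V_a\times V_{a^{-1}}$. Here \eqref{eq:quad} reads $\{v,v'\}=\lambda(v,v')(1-ab)$ for $v\in V_a$ and $v'\in V_b$.

In (b) and (c), consider the quadratic relations of degree $z$ in $U\ot X$. They carry the invariant forms $S^2U^*$ if $X=Q,R_+,S_+$. They are zero for $X=P$, and $\supp X$ acts on them by $-1$ for $X=R_-,S_-$. The same applies to $Y$. The mixed quadratic relations of $X\oplus Y$ form a two-dimensional module. If the signs differ, $z$ acts on it by $-1$. If they agree, its support is a non-central class $\{a,az\}$, and the centralizer $\langle a,z\rangle$ acts trivially. So it carries one invariant form, which accounts for $U^*$.

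In (d), the free values are
\begin{itemize}
\item $\lambda_N=\lambda(\bx_1)$;
\item $\lambda_F=\lambda(w_+^2)$ and $\lambda(\{e,w_+\})$, if $W=F$;
\item $\lambda(\{e,x_0\})$ and, when $W\neq0$, $\lambda(\ell_0)$, if $\varepsilon=-1$.
\end{itemize}
For $\varepsilon=1$ the last values are absent, because $z$ acts on $\ad e(x_0)$ and $\ell_0$ by $-1$. In (e), the free values are $\lambda(\sum_{i=0}^3x_ix_{i+1})$ and, if $\varepsilon=1$, $\lambda(\{x_0,x_2\})$.

\begin{definition}\label{def:A}
The algebra $A(V,\lambda,\mu)$ is the quotient of $T(V)\#\k G$ by \eqref{eq:quad} and the following relations. In case (e), $V$ is read as a module of type (c) over $H$.
\begin{enumerate}
\item In (a) and (b), and in (d) with $W=0$, there are no further relations.
\item In (c) and (e), with signs other than $(+,+)$, the pure relations are set to $0$.
\item In (c) and (e), with signs $(+,+)$,
\begin{equation}\label{eq:plusplus}
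r=\Ss(r)=\mu(r)(1-z),\qquad(1+z)\iota(r)=0\qquad(r\in\R^{>2}).
\end{equation}
\item In (d) with $W\neq0$, first impose
\begin{equation}\label{eq:quartic}
\begin{aligned}
y_i^2&=0&&\text{if }W=C,\\
\by_k&=\mu(1-\theta^k)-\varepsilon\lambda_N\lambda_F\,\theta^k(2-\theta-\theta^{-1})&&\text{if }W=F,
\end{aligned}
\end{equation}
for all $i,k\in\Z/3$. The result will be shown to be a Hopf algebra. Then divide it by the ideal generated by its primitive elements.
\end{enumerate}
\end{definition}

For $r\in\R$ we have
\[
\Ss(r)=\tfrac12(1+z)\underline\Ss(r)+\tfrac12(1-z)\iota\underline\Ss(r),
\]
and $\underline\Ss(\R)$ generates $J(V')$. Setting $z=1$ and $z=-1$ in turn, we see that the leading terms of \eqref{eq:quad} and \eqref{eq:plusplus} generate $J\#\k G$.

\begin{exa}\label{exa:A2}
In (c) with signs $(+,+)$ there are $4$, $10$ and $24$ parameters for $\dim U=1,2,3$. If $\dim U=1$, then $\R^{>2}$ is spanned by $\varrho=(uy)^2+(yu)^2$, and $\underline\Ss(\varrho)=-\varrho$. In terms of homogeneous components, \eqref{eq:plusplus} becomes
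\[
\varrho_1=0,\qquad\varrho_z=\mu(\varrho)(1-z).
\]
Up to a scalar, $\iota\varrho$ is the analogue of $\varrho$ in $T(V'')$. So these relations do not depend on which summand of $V$ is called $X$. For $O_+$ one can take $u=x_0-x_2$ and $y=x_1+x_3$.
\end{exa}

\subsection{Representation theory}
Let $K\subset T$ be the common kernel of the $D_j$. It is the algebra of right coinvariants of $\T\to\toba(V)\#\k G$. So $\Delta K\subset\T\ot K$, and $K$ is stable under the left adjoint action of $\T$. Choose a complement $B$ of $J$ in $T$, graded by length and degree. By the freeness theorem for coideal subalgebras \cite{Ma1,HS2}, the multiplication $K\ot B\to T$ is bijective and $J=K^+T$, where $+$ denotes the augmentation ideal. The same statements hold for any pre-Nichols algebra in place of $T$.

Call an algebra map $\phi:K\to\k$ \emph{admissible} if it is $G$-invariant and vanishes on $(\ad V)K$. Admissible characters pull back along morphisms of Yetter-Drinfeld modules. Put $\tau_\phi(k)=k_{(1)}\phi(k_{(2)})$, and let $I_\phi$ be the right ideal of $\T$ generated by the elements $\tau_\phi(k)-\phi(k)$, $k\in K$.

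\begin{lema}\label{lem:char}
Let $\phi$ and $\phi'$ be admissible.
\begin{enumerate}
\item[(i)] $I_\phi$ is a lifting ideal. Its form $\lambda$ agrees with $\phi$ on $J^2_a$ for $a\neq1$.
\item[(ii)] Suppose that $\phi=\phi'$ on $K^{<d}$. Let $\nu$ be the form on $J^d$ which equals $\phi'-\phi$ on $K^d$ and vanishes on $J^{d-1}V$. Then $I_\phi$ and $I_{\phi'}$ agree in length $<d$. If $t\in I_\phi$ has leading term $r\in J^d$, then $t-\sum_a\nu(r_a)(1-a)\in I_{\phi'}$.
\end{enumerate}
\end{lema}

\begin{proof}
The map $\tau=\tau_\phi$ is multiplicative, and $\Delta\tau(k)=k_{(1)}\ot\tau(k_{(2)})$. It commutes with the adjoint action, since $\phi$ is admissible and
\[
\Delta(\ad t(k))=t_{(1)}k_{(1)}\Ss(t_{(3)})\ot\ad t_{(2)}(k_{(2)}).
\]
So $\tau(K)$ is a left coideal subalgebra stable under the adjoint action, and $I_\phi=\tau(K)^+\T$ is a biideal.

The leading term of $\tau(k)$ is $k$. Hence the multiplication $\tau(K)\ot B\ot\k G\to\T$ is bijective, and $I_\phi=\tau(K)^+B\,\k G$. Its leading terms span $J\#\k G$. As a biideal of finite codimension, it is a Hopf ideal. For $r\in J^2_a$ we have $\tau(r)=r+\phi(r)a$. This proves (i).

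For (ii), expand $t$ in $\tau(K)^+B\,\k G$. Passing from $\phi$ to $\phi'$ leaves $\tau(k)-\phi(k)$ unchanged for $k\in K^{<d}$, and subtracts $\nu(k)(1-a)$ from it for $k\in K^d_a$.
\end{proof}

Admissible characters are obtained from representations of $T$ on which the relations act by scalars. The group need not act on these representations.

\begin{lema}\label{lem:rep}
Let $R\subset K^+$ be a $G$-stable graded subspace, and let $K_R$ be the subalgebra generated by $(\ad\T)R$.
\begin{enumerate}
\item[(i)] The ideal $(R)$ of $T$ equals $K_R^+T$. If $(R)$ and $J$ agree up to length $d$, so do $K_R$ and $K$.
\item[(ii)] Let $f$ be an algebra map from $T$ to a non-zero algebra, such that $f|_R$ is a $G$-invariant scalar form. Then $f|_{K_R}$ is a $G$-invariant character vanishing on $(\ad V)K_R$. In particular, $f|_K$ is admissible if $(R)=J$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The identity $vk=\ad v(k)+(a\cdot k)v$ shows that $K_R^+T$ is two-sided, so it is $(R)$. Up to length $d$ we get $T=B+K_R^+T$. Hence $T=K_RB$ and $K_R=K$ in that range.

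(ii) The elements $r-f(r)$ generate a proper $G$-stable ideal of $T$, hence a proper ideal of $\T$. In the quotient of $\T$, the elements of $R$ are scalars, and the adjoint action on scalars is trivial.
\end{proof}

\begin{lema}\label{lem:four}
Let $\Q\subset T^4$ be a Yetter-Drinfeld submodule with $\uD^{2,2}\Q\subset T^2\ot J^2$. For $r\in\Q$ put $\tilde r=r-\sum_jD_j(r)v_j$.
\begin{enumerate}
\item[(i)] We have $\tilde r\in K$ and $\tilde r\equiv r$ modulo $(J^2)$. If an algebra map $f$ on $T$ restricts to an invariant scalar form on $J^2$, then $f(\tilde r)=f(r)$.
\item[(ii)] Let $r\in\Q_a$ and $\uD^{2,2}r=\sum t_i\ot r_i$, with $r_i\in J^2_{a_i}$. For admissible $\phi$, the ideal $I_\phi$ contains $r+\sum\phi(r_i)t_ia_i-\phi(\tilde r)(1-a)$.
\end{enumerate}
\end{lema}

\begin{proof}
The second derivatives of $r$ vanish. So $k_j=D_j(r)\in K^3$, and $\tilde r\in K$. By Subsection \ref{sub:rel}, $M^3=0$, so Lemma \ref{lem:rep}(i) gives $K^3=(\ad V)J^2$. Both $f$ and $\phi$ vanish on this space. This proves (i) and shows that $\tau_\phi(k_j)\in I_\phi$. Since $K^1=0$, expanding $\Delta\tilde r$ gives
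\[
\tau_\phi(\tilde r)=r+\sum_i\phi(r_i)t_ia_i-\sum_j\tau_\phi(k_j)v_j+\phi(\tilde r)a,
\]
and (ii) follows.
\end{proof}

For the signs $(+,+)$ we need more characters. They come from the central Hopf subalgebra of a De Concini--Kac form, as in \cite{An}. We include a short construction.

\begin{lema}\label{lem:lazy}
Let $V$ be as in \emph{(c)} with signs $(+,+)$, let $\phi$ be admissible, and let $d\geq2$. For every linear form on $\R^d$ there is an admissible $\phi'$, equal to $\phi$ on $K^{<d}$, such that the form $\nu$ of Lemma \ref{lem:char} restricts to the given one on $\R^d$. Moreover, $\nu$ vanishes in all multidegrees involving $V''$.
\end{lema}

\begin{proof}
Neither $K$ nor admissibility changes when $G$ is replaced by $\Gamma=G/\langle z\rangle$, so we work over $\Gamma$. Let $(q_{ij})$ be the braiding matrix of $V$ and $(a_{ij})$ its Cartan matrix. Over $\mathcal O=\k[t]_{(t-1)}$, replace $q_{ii}$ by $-t$, and replace $q_{ij}$ by $q_{ij}t^{a_{ij}}$ for $i<j$. In the resulting Nichols algebra over $\k(t)$, the $\mathcal O$-subalgebra generated by the basis of $V$ is free in each multidegree. Its specialization at $t=1$ is a pre-Nichols algebra $\widetilde\toba$ of $V$, with Hilbert series $\prod_\beta(1-\mathsf t^\beta)^{-1}$.

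The algebra $Z$ of right coinvariants of $\widetilde\toba\to\toba(V)$ therefore has Hilbert series $\prod_\beta(1-\mathsf t^{2\beta})^{-1}$. All its multidegrees are even. So $\Gamma$ acts and coacts trivially on $Z$, and $(\ad V)Z=0$; that is, $Z$ is central. For the same reason, the component of $\uD Z$ in $V\ot Z$ is zero. Since the graded dual of $\toba(V)$ is generated in length one, $Z$ is also left coinvariant. Hence $Z$ is a commutative connected graded Hopf algebra. It is then a polynomial algebra, with one generator $z_\beta$ in each multidegree $2\beta$.

Let $\beta$ be a root of $V'$ such that $z_\beta$ has length $d$. Let $\psi$ be the character of $Z$ which is $1$ on $z_\beta$ and $0$ on the other generators. Its pullback to $K$ is admissible. Since $Z$ is left coinvariant, $\tau_\psi(K)\subset K$. Thus $\phi'=\phi\circ\tau_\psi$ is admissible. It equals $\phi$ on $K^{<d}$ and $\phi+\psi$ on $K^d$.

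The corresponding $\nu$ is the coefficient of $z_\beta$ under the surjection
\[
J\longrightarrow Z^+\widetilde\toba/Z^+\widetilde\toba^+\simeq Z^+/(Z^+)^2.
\]
This surjection factors through $M$, because $Z$ is central. As $\R$ generates $J(V')$, the restriction $\nu|_\R$ is non-zero and has weight $2\beta$. Each simple summand of $\R$ contains a weight $2\beta$, as \eqref{eq:R} shows. So every form on $\R^d$ is a sum of translates of such restrictions under $\GL(U)\times\k^\times$. Apply the construction successively with the corresponding translates of $\psi$.
\end{proof}

\begin{obs}\label{obs:D4}
The proof shows that the presentation \eqref{eq:R} is minimal. In type $D_4$ it has $21$ relations, among them $\{y_{12},y_{13}\}$ and its two cyclic shifts. The presentation at $q=-1$ recalled in \cite[Example 2.2]{ALS} has no relation in these three multidegrees, so these relations must be added to it.
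\end{obs}

\subsection{Proof of Theorem \ref{thm:B}}
By Proposition \ref{prop:gen}, it suffices to prove two things in each case: every lifting ideal is the defining ideal of some $A(V,\lambda,\mu)$, and every lifting datum occurs. We use Lemmas \ref{lem:char}(i), \ref{lem:rep} and \ref{lem:four}(i) to pass from representations to lifting ideals.

\subsubsection*{Cases (a) and (b)}
Here $J$ is quadratic, so a lifting ideal is generated by \eqref{eq:quad}. In (a), the algebra $T/(r-\lambda(r):r\in J^2)$ is a Clifford algebra, hence non-zero, so every $\lambda$ occurs. In (b), $\Lambda(V)=0$.

\subsubsection*{Case (c), signs other than $(+,+)$}
The pure relations vanish in any lifting, by induction on length. Indeed, a homogeneous pure generator is skew-primitive once the shorter ones vanish. By \eqref{eq:key} it is $0$ if its degree is $1$. If its degree is $z$, it is a multiple of $1-z$ that anticommutes with $g$, hence again $0$.

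It remains to realize each $\lambda$. For the signs $(+,-)$ and $(-,+)$, pull back an admissible character from the summand $U\ot X$ or $Y$ of sign $+$, which is of type (a). For $(-,-)$, pulling back along a linear form $U\to\k$ reduces us to $P\oplus R_-$ and $R_-\oplus S_-$.

For $P\oplus R_-$, take bases $p_1,p_2=h\cdot p_1$ and $x_1,x_2=h\cdot x_1$, where $g$ acts on $p_1$ and $x_1$ by $-1$. The ideal $J$ is generated by
\[
p_i^2,\quad\{p_1,p_2\},\quad x_i^2,\quad[x_1,x_2],\quad\{p_i,x_i\},\quad\{p_1,x_2\}^2,\quad\{p_2,x_1\}^2.
\]
Lemma \ref{lem:four} applies to the last two, since $\uD^{2,2}(\{p_i,x_j\}^2)=4p_i^2\ot x_j^2$ for $i\ne j$. Send $p_i\mapsto\eta$ and $x_i\mapsto\xi$ in the Clifford algebra with $\xi^2=\eta^2=0$ and $\{\xi,\eta\}=t\in\k$. The relations take the invariant values $0,0,0,0,t,t^2,t^2$, and $t$ is arbitrary.

For $R_-\oplus S_-$, use the basis $x_0,\dots,x_3$ of $O_-$ over $H$. The space $J^2$ is spanned by $x_i^2$, $[x_i,x_{i+2}]$ and $\sum_{i=0}^3x_ix_{i\pm1}$. The image under $1-c$ of the $(-1)$-eigenspace of $c^2$ on $R_-\ot S_-$ is spanned by
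\[
\mathsf a=x_0x_1-x_1x_2-x_2x_3-x_3x_0,\qquad\mathsf b=g\cdot\mathsf a=x_1x_0-x_2x_1-x_3x_2-x_0x_3.
\]
Before twisting, this space is spanned by the non-simple root vectors of $V'$ and $V''$. Their squares generate $J$ together with $J^2$, and satisfy the hypothesis of Lemma \ref{lem:four} as in the preceding paragraph. After twisting, the span of these squares consists of an invariant line of degree $1$ and a line of degree $z$ on which $g$ acts by $-1$. So it is spanned by $\{\mathsf a,\mathsf b\}$ and $\mathsf a^2-\mathsf b^2$. Send $x_0,\dots,x_3$ to $t\in\k$. The quadratic relations take the values $t^2,0,2t^2$, and the quartic ones take the values $8t^4,0$. These are invariant, and $2t^2$ is arbitrary.

\subsubsection*{Case (c), signs $(+,+)$}
Let $A=\T/I$ be a lifting. The element $z$ is central, so the coinvariants of $A\to\bar A=A/(z-1)$ form $\k\langle z\rangle$. The pure relations vanish in $\bar A$, since their generators are successively primitive there.

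We show by induction on $d$ that $\R^d$ maps into $\k(1-z)\subset A$. By the inductive hypothesis, $\mathcal I_d$ vanishes in $A$. For $r\in\R^d$, Lemma \ref{lem:star}(i) gives
\[
\uD r-r\ot1\in\mathcal I_d\ot T+T\ot J^{\rm p}.
\]
Since $J^{\rm p}$ is $G$-graded, the image of $r$ is coinvariant. It has counit $0$, so it equals $\mu(r)(1-z)$ for a linear form $\mu$; on $\R^2$ this form is $\lambda$. Applying the antipode gives $\Ss(r)=\mu(r)(1-z)$. Finally $(1+z)\iota(r)=0$, because $\iota(r)$ vanishes in $\bar A$. Thus $A=A(V,\lambda,\mu)$.

For existence, let $V_-$ be the subspace of $V$ on which $\supp X$ and $\supp Y$ both act by $-1$. Over $\Gamma$ it is a direct summand whose Nichols algebra is exterior, and every symmetric form on it is invariant. Pulling back from its Clifford algebras gives admissible characters with arbitrary mixed parameter in $U^*$.

Now apply Lemma \ref{lem:lazy} for $d=2,4,\dots,10$ in turn. For $r\in\R^d$ we have $r_z=\frac12(r-\iota r)$. By Lemma \ref{lem:char}(ii), step $d$ adds the arbitrary form $\frac12\nu$ to the parameters on $\R^d$. It changes neither the shorter parameters nor the mixed one. So every datum occurs.

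\subsubsection*{Case (e)}
In a lifting, $V$ and $H$ generate a Hopf subalgebra which is a lifting over $H$. Hence the lifting ideals over $G$ are the ideals $I\oplus Ih$, where $I$ is a lifting ideal over $H$ with $hIh^{-1}=I$. By case (c) and Example \ref{exa:A2}, this condition says that the datum of $I$ is $h$-invariant. For $\varepsilon=1$ there is no condition on $\mu$, because $h\cdot\varrho_z=\varrho_z$. Indeed, $h$ preserves the line $\k\varrho_z$ and sends $x_0x_1x_0x_1$ to $x_1x_2x_1x_2$, and both words have coefficient $1$ in $\varrho_z$.

\subsubsection*{Case (d)}
We first construct admissible characters. If $m=3$, send every $x_i$ to a scalar $x$ with $3x^2=\lambda_N$. Now let $m=6$ and $\varepsilon=-1$, and write $U$ for $U\ot E_-$. We map $T$ to a Clifford algebra, in which the anticommutators of the generators may be prescribed freely.

If $W=F$, the generators are $x$, $w_\pm$ and $U$. Put $f(x_i)=x$, and let $f$ be the identity on $F\oplus U$. Prescribe
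\begin{gather*}
3x^2=\lambda_N,\qquad w_\pm^2=\lambda_F,\qquad\{w_\pm,x\}=\tfrac12\lambda(\ell_0)\pm t,\\
\{e,x\}=\lambda(\{e,x_0\}),\qquad\{e,w_\pm\}=\lambda(\{e,w_+\}),
\end{gather*}
where $3t^2=\mu$, and let the other anticommutators be $0$. Then $f(y_i)=t$ and $f(\by_k)=\mu$. If $W=0$, omit the $w_\pm$.

If $W=C$, the generators are $x$, $\xi$, $\eta$ and $U$. Keep the prescriptions for $x$ and $U$, put $\{\xi,\eta\}=\lambda(\ell_0)$, and let the other anticommutators be $0$. For a primitive cube root of unity $\zeta$, put
\[
f(x_i)=x+\zeta^i\xi,\qquad f(p_i)=\zeta^{-i}\eta,\qquad f(e)=e.
\]
Then $f(y_i)=\frac12(\zeta^{-1}-\zeta)\lambda(\ell_0)$ for all $i$.

In each case $f$ is an invariant scalar form on $J^2$, which agrees with $\lambda$ in degrees $\neq1$, and $f(\bx_k)=\lambda_N$ for all $k$. This settles $W=0$. If $W\ne0$, then $f$ is also an invariant scalar form on $\Q$, so Lemma \ref{lem:rep} applies to $R=J^2\oplus\tilde\Q$.

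By Lemma \ref{lem:six} and averaging, there is an invariant $\tilde\varsigma\in K^6_1$ congruent to $\varsigma$ modulo $(R)$. For $v\in V$,
\[
[v,\tilde\varsigma]=\ad v(\tilde\varsigma)\in K\cap K_R^+T=K_R^+K.
\]
This element has length $7$. Since $K_R^+$ starts in length $2$ and $K=K_R$ up to length $5$, it lies in $K_R$. So $f[v,\tilde\varsigma]$ is a scalar, and it is zero because $z$ acts on $T^7$ by $-1$. Thus $f(\tilde\varsigma)$ is central in the finite-dimensional algebra $f(T)$, and it acts by a scalar on a simple module. Lemma \ref{lem:rep}, applied to this module and $R\oplus\k\tilde\varsigma$, gives an admissible $\phi$ which agrees with $f$ on $R$.

Suppose that $\lambda(\ell_0)$ and all $\lambda(\{e,x_0\})$ vanish. Then $\phi$ is supported in degrees belonging to $\langle\theta\rangle$. Indeed, this holds on the generating relations, and an admissible character is determined by its values on them; so $\phi$ is unchanged when each $T_a$ is rescaled by $\chi(a)$, for any character $\chi$ of $G$. Such a $\phi$ remains admissible after the twist that changes $\varepsilon$ to $1$. This gives the required characters for $\varepsilon=1$.

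Let $W\neq0$. By \eqref{eq:22} and Lemma \ref{lem:four}(ii), the ideal $I_\phi$ contains the relations \eqref{eq:quartic}. Here we use that $q_i^2=0$, $\{w_+,w_-\}=0$ and $w_\pm^2=\lambda_F(1-\theta^{\mp1})$ modulo $I_\phi$. By Lemmas \ref{lem:six} and \ref{lem:prim}, the relations \eqref{eq:quad} and \eqref{eq:quartic} generate a Hopf ideal $I_0$, and $I_\phi/I_0$ is generated by one primitive element. Every primitive element vanishes in a finite-dimensional Hopf quotient. Hence $\T/I_\phi=A(V,\lambda,\mu)$, and $I_\phi$ is the only lifting ideal containing $I_0$.

Finally, let $I$ be any lifting ideal, with quadratic parameter $\lambda$. In length $<4$ it agrees with the ideal just constructed for $(\lambda,0)$. By Lemma \ref{lem:prim} and \eqref{eq:key}, each quartic relation of degree $a$ of the latter holds modulo $I$, up to a multiple of $1-a$. For $W=F$, conjugation by $g$ shows that the multiples for $\by_1$ and $\by_{-1}$ coincide. So $I$ contains \eqref{eq:quartic} for some $\mu$, and $\T/I=A(V,\lambda,\mu)$.\qed

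\subsection{Isomorphism classes}\label{sub:iso}
The group $\Aut(G,V)$ consists of the pairs $(\alpha,f)\in\Aut G\times\GL(V)$ with $f(V_a)=V_{\alpha(a)}$ and $f(a\cdot v)=\alpha(a)\cdot f(v)$. Isomorphisms between pairs are defined in the same way. The pairs with $\alpha=1$ form the product of the general linear groups of the multiplicity spaces of $V$.

This group acts on $\T$, and linearly on $\Lambda(V)$. It also acts linearly on $\mu$, once $\mu$ is regarded as a form on a stable subspace of $T$. For the signs $(+,+)$, this is the form $r_z\mapsto\mu(r)$ on $\{r_z:r\in\R^{>2}\}$. For $W=F$, it is the form $\by_{\pm1}\mapsto\mu$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
An isomorphism of liftings preserves the group-likes. It also preserves the spaces $V_a$, which consist of the $(a,1)$-primitive elements that anticommute with $a$. So it is induced by an isomorphism of pairs. For fixed $V$, the isomorphism classes are therefore the $\Aut(G,V)$-orbits of lifting ideals.

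The proof of Theorem \ref{thm:B} gives a bijection between lifting ideals and lifting data, since the datum can be read off from the relations. It remains to see that this bijection is equivariant. For $\lambda$ this is clear. For the signs $(+,+)$ and $\dim U=1$, it follows from Example \ref{exa:A2}. If $\dim U>1$, every automorphism preserves $U\ot X$ and $Y$, hence $V'$ and $\R$, and it commutes with $\iota$ in degrees $1$ and $z$. So it respects \eqref{eq:plusplus}. For $W=F$, the automorphism $\alpha$ preserves the class of $g$, so it is inner, and we may take $\alpha=1$. Then $f$ acts on $N_\varepsilon$ and $F$ by scalars, which rescale $\by_k$ and $\bx_1w_+^2$ by the same factor. So it respects \eqref{eq:quartic}.
\end{proof}

\begin{cor}
In case \emph{(c)}, the number of isomorphism classes of liftings of $V$ is $\dim U+1$ for the signs $(+,-)$, and $2$ for $(-,+)$ and $(-,-)$. Over $\DD_8$, the algebras outside case \emph{(a)} have dimension $1024$. They are two liftings of $O_-$, the bosonization $\toba(O_+)\#\k\DD_8$, and a family of pairwise non-isomorphic liftings of $O_+$ indexed by the weighted projective plane $\mathbb P(1,1,2)$.
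\end{cor}

\begin{proof}
The orbits on $S^2U^*$ are classified by rank, and there are two orbits on $\k$ and on $U^*$. The group $\Aut(\DD_8,O_+)$ is generated by the inner automorphisms, the scalars, and the pair $(\alpha,1)$ with $\alpha(g)=g$, $\alpha(h)=h^5$. Only the scalars act non-trivially on the data, with weights $2,2,4$.
\end{proof}

\begin{obs}
Theorem \ref{thm:C} adds something even for $m=4t\geq12$. The isomorphism criteria at the end of \cite{FG} (arXiv version) account only for automorphisms of the group. Changes of basis in $V$ must be allowed too; for instance, in case (a), $A(V,\lambda,0)\simeq A(V,s\lambda,0)$ for all $s\in\k^\times$.
\end{obs}

\begin{thebibliography}{AAGMV}

\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias, A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl. Algebra \textbf{218} (2014).

\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger and H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter-Drinfeld module}, Amer. J. Math. \textbf{132} (2010).

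\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, arXiv:2411.02304.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum groups and Cartan matrices}, Adv. Math. \textbf{154} (2000).

\bibitem[AZ]{AZ} N. Andruskiewitsch and S. Zhang, \emph{On pointed Hopf algebras associated to some conjugacy classes in $\mathbb S_n$}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem[An]{An} I. Angiono, \emph{Distinguished pre-Nichols algebras}, Transform. Groups \textbf{21} (2016).

\bibitem[AGu]{AGu} I. Angiono and O. S. Guti\'errez, \emph{Pointed Hopf algebras over non-abelian groups with decomposable braidings, II}, arXiv:2612.06253.

\bibitem[ALS]{ALS} I. Angiono, S. Lentner and G. Sanmarco, \emph{Pointed Hopf algebras over nonabelian groups with nonsimple standard braidings}, Proc. Lond. Math. Soc. \textbf{127} (2023); arXiv:2206.10726.

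\bibitem[BC]{BC} S. Beltr\'an Cubillos, \emph{\'Algebras de Nichols sobre grupos diedrales y pecios kthulhu en grupos espor\'adicos}, Ph.D. thesis, Universidad Nacional de C\'ordoba.

\bibitem[CM]{CM} G. Carnovale and G. Maret, \emph{Twist equivalence for Nichols algebras over Coxeter groups}, arXiv:2407.09125.

\bibitem[FG]{FG} F. Fantino and G. A. Garc\'ia, \emph{On pointed Hopf algebras over dihedral groups}, Pacific J. Math. \textbf{252} (2011); arXiv:1007.0227.

\bibitem[Gr]{Gr} M. Gra\~na, \emph{A freeness theorem for Nichols algebras}, J. Algebra \textbf{231} (2000).

\bibitem[H]{H} I. Heckenberger, \emph{Classification of arithmetic root systems}, Adv. Math. \textbf{220} (2009).

\bibitem[HMV]{HMV} I. Heckenberger, E. Meir and L. Vendramin, \emph{Finite-dimensional Nichols algebras of simple Yetter-Drinfeld modules (over groups) of prime dimension}, Adv. Math. \textbf{444} (2024).

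\bibitem[HS1]{HS1} I. Heckenberger and H.-J. Schneider, \emph{Root systems and Weyl groupoids for Nichols algebras}, Proc. Lond. Math. Soc. \textbf{101} (2010).

\bibitem[HS2]{HS2} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

\bibitem[HV]{HV} I. Heckenberger and L. Vendramin, \emph{The classification of Nichols algebras over groups with finite root system of rank two}, J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1311.2881.

\bibitem[Le]{Le} S. Lentner, \emph{New large-rank Nichols algebras over nonabelian groups with commutator subgroup $\Z_2$}, J. Algebra \textbf{419} (2014).

\bibitem[MO]{MO} S. Majid and R. Oeckl, \emph{Twisting of quantum differentials and the Planck scale Hopf algebra}, Comm. Math. Phys. \textbf{205} (1999).

\bibitem[Ma1]{Ma1} A. Masuoka, \emph{On Hopf algebras with cocommutative coradicals}, J. Algebra \textbf{144} (1991).

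\bibitem[Ma2]{Ma2} A. Masuoka, \emph{Defending the negated Kaplansky conjecture}, Proc. Amer. Math. Soc. \textbf{129} (2001).

\bibitem[MS]{MS} A. Milinski and H.-J. Schneider, \emph{Pointed indecomposable Hopf algebras over Coxeter groups}, Contemp. Math. \textbf{267} (2000).

\end{thebibliography}

\end{document}
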